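# A short proof of the Grunau–Kühnel theorem on Hermitian harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence and uniqueness theorem of Grunau and Kühnel for Hermitian harmonic maps from complete noncompact manifolds into nonpositively curved targets. One gradient estimate, obtained from the convexity of the distance function, serves both to solve the Dirichlet problem and to pass to the limit in an exhaustion. The proof uses no heat flow, Bochner formula or energy estimate, and it relies only on textbook results.

## 1. Introduction

Throughout, $M$ is a connected noncompact manifold without boundary, and $N$ is a connected complete Riemannian manifold of nonpositive sectional curvature. A homotopy from $h:M\to N$ to $u:M\to N$ determines the *homotopy distance* $\rho(x)$. This is the length of the unique geodesic from $h(x)$ to $u(x)$ that is homotopic, with fixed ends, to the track of $x$.

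If $M$ is a Hermitian manifold with metric $\gamma$, put
$$
\tilde\Delta=4\gamma^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta},\qquad
\sigma(u)^\ell=\gamma^{\alpha\bar\beta}\left(\partial_\alpha\partial_{\bar\beta}u^\ell+\Gamma^\ell_{pq}(u)\,\partial_\alpha u^p\,\partial_{\bar\beta}u^q\right).
$$
A map $u$ is *Hermitian harmonic* if $\sigma(u)=0$. Let $C^0_\mu(M)$ be the space of continuous functions that are $O\big((1+\operatorname{dist}(\cdot,z_0))^{-\mu}\big)$, where $z_0\in M$ is fixed.

**Theorem A** (Grunau–Kühnel [GK, Theorem 1]). *Let $M$ be a complete noncompact Hermitian manifold. Suppose there are $\mu,\mu'>0$ such that, for each $f\in C^0_\mu(M)$, the equation $-\tilde\Delta V=f$ has exactly one solution $V\in C^0_{\mu'}(M)$. Let $h:M\to N$ be smooth with $|\sigma(h)|\in C^0_\mu(M)$. Then there is a Hermitian harmonic map $u$ homotopic to $h$ with $\rho\in C^0_{\mu'}(M)$, and $u$ is unique in this class.*

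### Previous work

Jost and Yau [JY] introduced Hermitian harmonic maps and solved the Dirichlet problem. Ni [Ni] treated complete domains under a spectral hypothesis. For ordinary harmonic maps, see Li–Tam [LT] and Ding–Wang [DW].

The simplest earlier proof of Theorem A that I know is the one in [GK]. It follows Ni's scheme, which was later also used in the Riemannian setting [MS]. It has five ingredients:

1. the solution of the Dirichlet problem by the heat flow [JY, Theorem 6];
2. a differential inequality for the homotopy distance [Ni, Corollary 3.5];
3. a local $L^1$ bound for the energy density [Ni, pp. 344–345];
4. a Bochner inequality for the energy density [JY], [GK, Appendix B];
5. the local $L^1$-to-$L^\infty$ estimate for subsolutions of non-divergence equations [GT, Theorem 9.20].

### What is new

We keep ingredient 2, whose short proof is included as Lemma 1. Ingredients 3–5 are replaced by Lemma 2, which is proved by the second derivative test at one point.

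Unlike the Bochner method, this argument does not differentiate the equation, so it applies to every map of *bounded* tension. That lets us replace ingredient 1 by a direct fixed point argument, using a family of equations whose solutions automatically have bounded tension. Thus we prove the Dirichlet theorem that we need instead of citing it. A reader who grants it, as [GK] does, can skip Section 5.

The complex structure plays no role, and dropping it simplifies the notation. Let $L$ be an operator on $M$ given in local coordinates by
$$L=a^{ij}\partial_i\partial_j+b^i\partial_i,$$
with smooth real coefficients and $a=(a^{ij})$ symmetric positive definite. The *tension* of a map $u$ is the vector field along $u$ given by
$$\tau(u)^\ell=Lu^\ell+a^{ij}\,\Gamma^\ell_{pq}(u)\,\partial_iu^p\,\partial_ju^q .$$

**Theorem B.** *Let $h:M\to N$ be smooth.*

*(a) If $V\in C^2(M)$ satisfies $V\ge0$ and $LV\le-|\tau(h)|$, then there is a smooth map $u$ homotopic to $h$ with $\tau(u)=0$ and $\rho\le V$.*

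*(b) At most one $C^2$ map $u$ with $\tau(u)=0$ admits a homotopy from $h$ for which $\rho\to0$ at infinity.*

Theorem B implies Theorem A. It also covers affine harmonic maps, an extension proposed in [JS, §4]. The contribution claimed here is the proof.

### Sources of the ideas

The distance inequality goes back to Schoen–Yau [SY]; see also [DW, Ni]. Lemma 2 uses the doubling of variables of Ishii–Lions [IL], the analytic counterpart of coupling by reflection [LR, Cr]. Couplings and two-point functions were applied to harmonic maps by Kendall [Ke] and Zhang–Zhu [ZZ]. Leray–Schauder theory was used for harmonic maps in [HKW]. The family (6) below is modelled on the perturbed equation of Uhlenbeck–Yau [UY]. The boundary barrier is standard; see [CJ, §3].

## 2. Textbook tools

We use four standard facts.

**(H) Cartan–Hadamard theorem and convexity** [BGS, §§1–2]. Let $X$ be the universal cover of $N$, with distance $d$. Each map $\exp_p:T_pX\to X$ is a diffeomorphism. The function $d$ is convex on $X\times X$ and smooth off the diagonal.

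**(M) Maximum principle.** Let $f$ be continuous on an open subset of $M$, with $\{f\ge\varepsilon\}$ compact for every $\varepsilon>0$. If $f$ is $C^2$ and $Lf\ge0$ on $\{f>0\}$, then $f\le0$.

Indeed, otherwise the set of maximum points would be nonempty, compact and, by Hopf's theorem [GT, Theorem 3.5], open. This is impossible because $M$ is connected and noncompact.

**(E) Linear elliptic theory** ([GT, Chapters 6 and 9]; for systems, [ADN]). Let $P$ be a linear operator with smooth coefficients on sections of a vector bundle, with scalar principal part $a^{ij}\partial_i\partial_j$. Let $\Omega\Subset M$ be open with smooth boundary, and let $0<\alpha,\beta<1$.

- Suppose the problem $Pv=0$, $v|_{\partial\Omega}=0$ has only the zero solution. Then for each $f\in C^{0,\alpha}(\overline\Omega)$ the problem $Pv=f$, $v|_{\partial\Omega}=0$ has a unique solution $v\in C^{2,\alpha}(\overline\Omega)$, and $\|v\|_{C^{1,\beta}}\le C\|f\|_{C^0}$.
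- Without boundary conditions, on each compact subset of $\Omega$ one has the interior estimates
$$\|v\|_{C^{1,\beta}}\le C\big(\|v\|_{C^0(\Omega)}+\|Pv\|_{C^0(\Omega)}\big),\qquad \|v\|_{C^{k+2,\alpha}}\le C\big(\|v\|_{C^0(\Omega)}+\|Pv\|_{C^{k,\alpha}(\Omega)}\big),$$
together with the corresponding regularity.

These are the Fredholm alternative and the Schauder and $W^{2,p}$ estimates.

**(LS) Leray–Schauder theorem** [GT, Theorem 11.6]. Let $Y$ be a Banach space. Let $T:Y\times[0,1]\to Y$ be continuous and send bounded sets to precompact sets, with $T(\cdot,0)=0$. If the solutions of $w=T(w,t)$, $0\le t\le1$, form a bounded set, then $T(\cdot,1)$ has a fixed point.

The first lemma allows $(a^{ij})$ to be merely positive *semi*definite.

**Lemma 1.** *Let $u,v$ be $C^2$ maps into $X$. At a point where $u\ne v$, let $\nu$ be the final unit tangent vector of the geodesic from $v$ to $u$. Then*
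$$L\,d(u,v)\ \ge\ \langle\tau(u),\nu\rangle-|\tau(v)|\ \ge\ -|\tau(u)|-|\tau(v)|.$$

*Proof.* The chain rule for the map $U=(u,v)$ into $X\times X$ gives
$$L(d\circ U)=\big\langle\operatorname{grad}d,(\tau(u),\tau(v))\big\rangle+a^{ij}\operatorname{Hess}d\,(\partial_iU,\partial_jU).$$
The last term is nonnegative by convexity. Both components of $\operatorname{grad}d$ are unit vectors, and the first is $\nu$. ∎

## 3. The gradient estimate

**Lemma 2.** *Let $L$ be defined on the closed unit ball $B\subset\mathbb R^n$. Suppose that $S=\sqrt a$ and $b$ satisfy*
$$\Lambda^{-1}I\le S\le\Lambda I,\qquad \|S(x)-S(y)\|\le\Lambda|x-y|,\qquad |b|\le\Lambda .$$
*Then every $C^2$ map $u:B\to X$ satisfies*
$$\|Du(0)\|\le C(n,\Lambda)\Big(\operatorname{diam}u(B)+\sup_B|\tau(u)|\Big).$$

*Proof.* Define $\kappa$ by $4\kappa\Lambda^{-2}=6n\Lambda^2+6\Lambda+2$, and put $\omega(s)=\int_0^se^{\kappa(2-t)}\,dt$. On $[0,2]$ we have $\omega'\ge1$ and $\omega''=-\kappa\omega'$.

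Fix $A>\operatorname{diam}u(B)+\sup_B|\tau(u)|$. We claim that on $B\times B$,
$$
d(u(x),u(y))\le A\psi(x,y),\qquad\text{where }\ \psi=\omega(|x-y|)+|x|^2+|y|^2. \tag{1}
$$
Taking $x=0$ and $y\to0$ then gives $\|Du(0)\|\le e^{2\kappa}A$, which proves the lemma.

If (1) fails, then $\Phi=d(u(x),u(y))-A\psi$ has a positive maximum at some point $(x_0,y_0)$. This point is interior, because $\psi\ge1$ on the boundary of $B\times B$. Also $u(x_0)\ne u(y_0)$. Hence $s=|x_0-y_0|>0$, and $\Phi$ is $C^2$ near $(x_0,y_0)$.

Choose an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$ such that $(S(x_0)+S(y_0))e_1$ is parallel to $x_0-y_0$. Put
$$\xi_k=S(x_0)e_k\ \ (k\ge1),\qquad \eta_1=-S(y_0)e_1,\qquad \eta_k=S(y_0)e_k\ \ (k\ge2).$$
Using directional derivatives on $B\times B$, define the constant coefficient operator
$$\mathcal L=\sum_{k=1}^n\partial^2_{(\xi_k,\eta_k)}+\partial_{(b(x_0),\,b(y_0))}.$$
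All computations below take place at $(x_0,y_0)$. Since this is a maximum point, $\mathcal L\Phi\le0$.

We have $\sum\xi_k\xi_k^{T}=a(x_0)$ and $\sum\eta_k\eta_k^{T}=a(y_0)$. Therefore the maps $(x,y)\mapsto u(x)$ and $(x,y)\mapsto u(y)$ have $\mathcal L$-tensions $\tau(u)(x_0)$ and $\tau(u)(y_0)$. Lemma 1, applied to $\mathcal L$, gives
$$\mathcal L\,d(u(x),u(y))>-2A. \tag{2}$$

To estimate $\mathcal L\psi$, split $z_k=\xi_k-\eta_k$ into its components parallel and orthogonal to $x_0-y_0$. Then
$$\partial^2_{(\xi_k,\eta_k)}\,\omega(|x-y|)=\omega''(s)\,|z_k^{\parallel}|^2+\frac{\omega'(s)}s\,|z_k^{\perp}|^2 .$$
The contributions to $\mathcal L\psi$ are as follows.

- For $k=1$ we have $z_1^\perp=0$ and $|z_1|\ge2/\Lambda$. This term is at most $-4\kappa\Lambda^{-2}\omega'(s)$.
- For $k\ge2$ we have $|z_k|\le\Lambda s$, and $s\le2$. Each such term is at most $2\Lambda^2\omega'(s)$.
- The first order term of $\mathcal L\,\omega(|x-y|)$ is at most $2\Lambda\omega'(s)$.
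- Finally, $\mathcal L(|x|^2+|y|^2)\le4n\Lambda^2+4\Lambda$.

Since $\omega'\ge1$, these add up to
$$\mathcal L\psi\le\big(-4\kappa\Lambda^{-2}+6n\Lambda^2+6\Lambda\big)\,\omega'(s)\le-2 .$$
Together with (2) this gives $\mathcal L\Phi>0$, a contradiction. ∎

## 4. Maps as sections

Fix a smooth map $h:M\to N$. Let $E=h^*TN$, with the pulled back metric and connection $\nabla$. Let $L$ act on sections of $E$ by $Lw=a^{ij}\nabla_i\nabla_jw+b^i\nabla_iw$, where $\nabla_i=\nabla_{\partial_i}$. As for functions, this is independent of the coordinates.

A section $w$ of $E$ defines a map
$$u_w(x)=\exp_{h(x)}w(x).$$
The maps $u_{tw}$, $0\le t\le1$, form a homotopy from $h$ to $u_w$ with homotopy distance $|w|$. Over a coordinate ball this homotopy lifts to $X$, and the lifted end maps satisfy $d(\tilde u_w,\tilde h)=|w|$.

Let $J_w$ be the differential of $\exp_{h(x)}$ at $w(x)$. It is invertible by (H). The chain rule gives
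$$
J_w^{-1}Du_w=\nabla w+Q(x,w),\qquad J_w^{-1}\tau(u_w)=Lw+F(x,w,\nabla w), \tag{3}
$$
where $Q$ and $F$ are smooth and defined for all values of their arguments. We need nothing else about $Q$ and $F$.

Suppose that $Lw+F(x,w,\nabla w)=\lambda w$ for a constant $\lambda\ge0$. Then $\tau(u_w)=\lambda J_ww$. The vector $J_ww$ is the final velocity of the geodesic $t\mapsto u_{tw}(x)$, and it has length $|w|$. With Lemma 1 this gives
$$
|\tau(u_w)|=\lambda|w|,\qquad\text{and}\qquad L|w|\ge\lambda|w|-|\tau(h)|\ \text{ where } w\ne0. \tag{4}
$$

Next we restate Lemma 2 for sections. Fix any complete Riemannian metric on $M$, with open balls $B_r(x)$.

**Corollary 3.** *For each compact $K\subset M$ and each $R>0$ there is a constant $C$ with the following property. If $x\in K$, $0<r\le1$, and $w$ is a $C^2$ section with*
$$|w|\le Rr\quad\text{and}\quad|\tau(u_w)|\le R\qquad\text{on }B_r(x), \tag{5}$$
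*then $|\nabla w(x)|\le C$.*

*Proof.* Cover $K$ by finitely many charts, each relatively compact in a larger chart. There is $c=c(K)\in(0,1]$ such that, in one of these charts, $B_r(x)$ contains the closed coordinate ball of radius $s=cr$ about $x$.

Apply Lemma 2 to the map $y\mapsto\tilde u_w(x+sy)$ and the operator with coefficients $a(x+sy)$ and $s\,b(x+sy)$. These coefficients satisfy the hypotheses with $\Lambda=\Lambda(K)$. The rescaled map has tension at most $s^2R$. Its image has diameter at most $2Rr+C(K,h)s$, by the triangle inequality through $\tilde h$.

Hence $s\|Du_w(x)\|\le Cr$, which bounds $Du_w(x)$. Since $x\in K$ and $|w(x)|\le R$, the first identity in (3) then bounds $\nabla w(x)$. ∎

## 5. The Dirichlet problem

**Proposition 4.** *Let $\Omega\Subset M$ be open with smooth boundary. There is a section $w\in C^2(\overline\Omega,E)$ with $\tau(u_w)=0$ and $w|_{\partial\Omega}=0$.*

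*Proof.* For $\lambda\ge0$ consider the problem
$$
Lw+F(x,w,\nabla w)=\lambda w,\qquad w|_{\partial\Omega}=0. \tag{6}
$$
By (3), we need a solution for $\lambda=0$. We obtain it by deforming from $\lambda=\infty$.

*Step 1: the solutions $w\in C^2(\overline\Omega,E)$ of (6) are bounded in $C^1$, uniformly in $\lambda$.*

Put $A=\max_{\overline\Omega}|\tau(h)|$. Evaluating (4) at a positive maximum of $|w|$ shows that $\lambda\max|w|\le A$. Thus $|\tau(u_w)|\le A$ everywhere.

By (M) and (E), there is a function $\varphi\in C^2(\overline\Omega)$ with $L\varphi=-A$ and $\varphi|_{\partial\Omega}=0$, and $\varphi\ge0$. By (4) we may apply (M) to $|w|-\varphi$. Hence
$$|w|\le\varphi\le C\operatorname{dist}(\cdot,\partial\Omega).$$
So (5) holds at every $x\in\Omega$ with $r=\min\{1,\operatorname{dist}(x,\partial\Omega)\}$, and with $R$ independent of $x$, $w$ and $\lambda$. Corollary 3 now bounds $\nabla w$.

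*Step 2: the linear problem.*

Suppose that $v\in C^2(\overline\Omega,E)$ satisfies $(\lambda-L)v=f$ and $v|_{\partial\Omega}=0$. Then
$$\tfrac12L|v|^2\ge\langle Lv,v\rangle\ge\lambda|v|^2-|f|\,|v| .$$
If $f=0$, then $v=0$ by (M). So (E) provides a solution operator $G_\lambda:f\mapsto v$ from $C^{0,1/4}$ to $C^{2,1/4}$.

Evaluating the same inequality at a maximum of $|v|$ gives $\lambda\|v\|_{C^0}\le\|f\|_{C^0}$, and hence $\|Lv\|_{C^0}\le2\|f\|_{C^0}$. Applying (E) to the fixed operator $L$, we obtain
$$
\lambda\|G_\lambda f\|_{C^0}\le\|f\|_{C^0},\qquad \|G_\lambda f\|_{C^{1,1/2}}\le C\|f\|_{C^0}, \tag{7}
$$
with $C$ independent of $\lambda$.

*Step 3: the fixed point.*

On $Y=C^{1,1/4}(\overline\Omega,E)$ define
$$T(w,t)=G_{1/t-1}\,F(x,w,\nabla w)\quad(0<t\le1),\qquad T(w,0)=0 .$$
By (7), $T$ sends bounded sets to bounded subsets of $C^{1,1/2}$, and these are precompact in $Y$. Because of this compactness, it suffices to check the continuity of $T$ as a map into $C^0$. At $t=0$ it follows from the first estimate in (7). At $t>0$ it follows from the second estimate and the identity $G_\lambda-G_{\lambda'}=(\lambda'-\lambda)G_\lambda G_{\lambda'}$.

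If $w=T(w,t)$ with $t>0$, then $w\in C^{2,1/4}$ solves (6) with $\lambda=1/t-1$. Such sections are bounded in $C^1$ by Step 1, and therefore in $Y$ by (7). By (LS), $T(\cdot,1)$ has a fixed point. It solves (6) with $\lambda=0$. ∎

## 6. Proofs of the theorems

**Proof of Theorem B(a).** Exhaust $M$ by increasing open sets $\Omega_k\Subset M$ with smooth boundary. Let $w_k$ be the section given by Proposition 4 on $\Omega_k$. By (4) with $\lambda=0$, we may apply (M) to $|w_k|-V$. Hence $|w_k|\le V$.

On each compact set, Corollary 3 with $r=1$ bounds $\nabla w_k$ uniformly for large $k$. Since
$$Lw_k=-F(x,w_k,\nabla w_k),$$
the interior estimates in (E) bound $w_k$ locally in $C^{1,\alpha}$, then in $C^{2,\alpha}$, and so on. By Arzelà–Ascoli, a subsequence converges smoothly on compact sets to a section $w$ over $M$. The map $u=u_w$ satisfies $\tau(u)=0$, and it is homotopic to $h$ with $\rho=|w|\le V$. ∎

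**Proof of Theorem B(b).** Let $u_1,u_2$ be two such maps, with homotopy distances $\rho_1,\rho_2$. Over a coordinate ball, lift $h$ to $\tilde h$, and lift both homotopies starting from $\tilde h$. Their end maps satisfy $d(\tilde u_i,\tilde h)=\rho_i$.

Another choice of $\tilde h$ changes both $\tilde u_i$ by the same deck transformation. So $f=d(\tilde u_1,\tilde u_2)$ is a well defined continuous function on $M$. It tends to $0$ at infinity, because $f\le\rho_1+\rho_2$. By Lemma 1, $Lf\ge0$ where $f>0$. Hence $f=0$ by (M), and $u_1=u_2$. ∎

**Proof of Theorem A.** Take $L=\frac14\tilde\Delta$. This is a real elliptic operator of the form considered above. Since $\Gamma^\ell_{pq}=\Gamma^\ell_{qp}$, its tension is $\tau=\sigma$.

By hypothesis there is $V\in C^0_{\mu'}(M)$ with $LV=-|\sigma(h)|$. The right side is locally Lipschitz, so $V\in C^2(M)$ by interior regularity. Since $M$ is complete, its closed balls are compact, and functions in $C^0_{\mu'}(M)$ tend to $0$ at infinity. Applying (M) to $-V$ gives $V\ge0$.

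Theorem B(a) now gives a Hermitian harmonic map homotopic to $h$ with $0\le\rho\le V$. Since $\rho=|w|$ is continuous, $\rho\in C^0_{\mu'}(M)$. Theorem B(b) gives uniqueness in this class. ∎
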